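# Fixed Points of Boolean Networks with No Two Disjoint Positive Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Boolean network consists of $n$ binary components, each updated as a function of the others. A signed directed graph records which components activate or inhibit which, and a basic aim is to bound the number of fixed points from this graph. The classical bound is $2^{\tau^+}$, where $\tau^+$ is the least number of vertices meeting all positive cycles. This paper considers the question of Aracena, Richard, and Salinas of whether there is a bound that depends only on $\nu^+$, the largest number of vertex-disjoint positive cycles. We show that there is none. For every $k$, we construct a planar network with $\nu^+=1$, $\tau^+=k$, at most $16^k$ components, and exactly $2^k$ fixed points. We then show that the number of fixed points is at most polynomial in $n$ whenever $\nu^+$ is bounded. For $\nu^+=1$, the maximum lies between $(n/16)^{1/4}$ and $2n^3$. For bounded $\nu^+$, all fixed points can be listed in polynomial time, while deciding their existence is W[P]-hard with parameter $\nu^+$. The construction parallels an observation from index coding, due to Ong, that interlinked cycles can do the work of disjoint ones.

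**Index Terms.** Boolean networks, fixed points, signed graphs, interlinked cycles, guessing games, kernels

## I. Introduction

Boolean networks are a standard model of gene regulation, in which fixed points represent stable patterns of expression [2]. They also describe guessing games, where the fixed points are the winning configurations, and through these games they are connected to network coding and index coding [3], [10]. Often the update functions are unknown, but the direction and sign of each interaction are known. One then wants to bound the number of fixed points using the signed interaction graph alone.

Positive cycles govern this number. A network without positive cycles has at most one fixed point, and in general there are at most $2^{\tau^+}$ [4]. If signs are ignored, the number of fixed points is also bounded by a function of the largest number of disjoint cycles, by a theorem of Reed, Robertson, Seymour, and Thomas [7]. Aracena, Richard, and Salinas [5] raised the corresponding question for positive cycles (see also the survey [6]). In our notation, it reads:

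> Is there a function $h$ such that every Boolean network with at most $\nu$ vertex-disjoint positive cycles has at most $h(\nu)$ fixed points?

To our knowledge, this has remained open even for $\nu=1$.

In this paper, we answer the question negatively for every $\nu\ge1$, and prove a polynomial bound that holds in its place. A motivating precedent is Ong's analysis of index coding on unsigned graphs [1]. He showed that when two vertices are needed to meet all cycles, two transmissions can be saved even if no two cycles are disjoint. The cycles then form an interlinked structure, in which one symbol is added to another and later cancelled. Without signs, the gain from interlinking is bounded. We show that with signs it can be arbitrarily large, while the positive cycles still meet pairwise.

Section II gives the definitions, and Section III reviews earlier work and lists our results. The construction is in Section IV. The upper bound and its algorithmic consequences are in Section V.

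## II. Boolean Networks: Definition and Notation

### A. Boolean networks and signed interaction graphs

Let $[n]=\{1,\dots,n\}$. For bits, $\bar a$ denotes negation and $\oplus$ denotes addition modulo 2.

**Definition 1.** A *Boolean network* is a map $f=(f_1,\dots,f_n):\{0,1\}^n\to\{0,1\}^n$. Its set of *fixed points* is $\mathsf{Fix}(f)=\{x: f(x)=x\}$.

**Definition 2.** The *signed interaction graph* $G$ of $f$ has vertex set $[n]$. It has a *positive* arc $u\to v$ if, in some state, changing $x_u$ from 0 to 1 changes $f_v$ from 0 to 1. It has a *negative* arc $u\to v$ if, in some state, changing $x_u$ from 0 to 1 changes $f_v$ from 1 to 0.

Loops are allowed, and a pair $(u,v)$ may carry an arc of each sign. Our constructions never use both signs on one pair. Our upper bounds allow this.

### B. Packing and covering cycles

Cycles are directed and have no repeated vertices. *Disjoint* means vertex-disjoint. A cycle is *positive* if it has an even number of negative arcs, and *negative* otherwise. We use the following parameters:

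- $\tau(G)$ is the least size of a *feedback vertex set*, that is, a set of vertices meeting every cycle.
- $\tau^+(G)$ is the least size of a set of vertices meeting every positive cycle.
- $\nu^+(G)$ is the largest number of disjoint positive cycles.

Thus $\nu^+\le\tau^+\le\tau$. We write $\Phi(n,\nu)$ for the largest number of fixed points of a network with $n$ components and $\nu^+\le\nu$. The question above asks whether $\Phi(n,\nu)$ is bounded as $n$ grows.

### C. Kernels

A *kernel* of a directed graph $D$ is an independent set $K$ such that every vertex outside $K$ has an in-neighbour in $K$. (Reversing all arcs gives the other common convention.) The indicator vectors of kernels are the fixed points of the network in which each vertex computes the NOR of its in-neighbours. The interaction graph of this network is $D$ with all arcs negative, so its positive cycles are the even cycles of $D$.

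## III. Related Results and Main Contributions

### A. Existing upper bounds

The basic bound is due to Aracena.

**Lemma 1** ([4]). *Every Boolean network satisfies $|\mathsf{Fix}(f)|\le 2^{\tau^+(G)}$.*

For unsigned graphs, covering and packing are related as follows.

**Lemma 2** (Reed et al. [7]; McCuaig [8]). *There is a computable function $t$ such that every directed graph with at most $\nu$ disjoint cycles has a feedback vertex set of size at most $t(\nu)$. One can take $t(1)=3$.*

We fix such a function $t$, with $t(1)=3$, for the rest of the paper. Lemmas 1 and 2 answer the question positively when all cycles are positive.

Aracena, Richard, and Salinas [5] obtained sharper bounds for monotone networks. For instance, a monotone network without two disjoint cycles has at most two fixed points. They also gave a bound for signed graphs, which involves feedback parameters in addition to $\nu^+$. Bounds from coding theory appear in [10].

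Gorsky, Kawarabayashi, Kreutzer, and Wiederrecht [9] proved that a directed graph has either $k$ even cycles using each vertex at most four times, or a set of size bounded in terms of $k$ that meets all even cycles. Subdividing every positive arc transfers this to positive cycles. So, by Lemma 1, the question has a positive answer if "disjoint" is relaxed to "using each vertex at most four times".

### B. Existing constructions

A disjoint union of $\nu$ positive cycles gives $2^\nu$ fixed points. Interlinked cycles [1], [11] can give more. Ong [1] proved that a directed graph with $\tau=2$ contains either two disjoint cycles or a particular configuration of three interlinked cycles. In both cases it has a binary linear index code of length $n-2$. The null space of this code consists of four fixed points of a network on that graph, so Lemma 1 is tight. Lemmas 1 and 2 show that a graph with no two disjoint cycles of any sign never gives more than eight.

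It is known that $\tau^+$ is not bounded by a function of $\nu^+$. Examples are cylindrical grids whose parity is altered along the outer face; see [9]. We borrow this geometry. A large value of $\tau^+$ does not by itself provide fixed points, however. The interior of such a cylinder supports only planar monotone computation, and McColl [12] showed that monotone gates cannot even cross two wires in the plane.

### C. Existing algorithms

Deciding whether a kernel exists is NP-complete, even for planar graphs of bounded degree [15]. Hence so is deciding whether a Boolean network has a fixed point. In the related setting of logic programs, Lin and Zhao [14] gave a polynomial-time algorithm when the total number of even cycles is bounded. A bound on the number of disjoint even cycles is a much weaker assumption.

### D. Main results of this paper

We prove the following.

1. (Section IV) For every $k$, there is a planar network with $\nu^+=1$ and $\tau^+=\tau=k$ that has $2^k$ fixed points. So the function $h$ does not exist, and Lemma 1 cannot be improved by taking $\nu^+$ into account.

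2. (Section V) For all $\nu\ge1$ and $n\ge16\nu$,
$$
\left(\frac{n}{16\nu}\right)^{\nu/4}\le\Phi(n,\nu)\le 2n^{t(\nu)}.
$$
So $\Phi(n,\nu)$ grows polynomially in $n$ for every fixed $\nu\ge1$. We do not determine the exact exponent.

3. (Section V) For fixed $\nu$, the fixed points can be listed in polynomial time. With $\nu$ as a parameter, deciding their existence is W[P]-hard.

We also derive the corresponding counting and listing results for kernels.

## IV. Attaining the Feedback Bound when $\nu^+(G)=1$

### A. Main result

**Theorem 1.** *For every integer $k\ge1$, there is a Boolean network $f$ with at most $16^k$ components whose signed interaction graph $G$ satisfies*
$$
\nu^+(G)=1,\qquad \tau^+(G)=\tau(G)=k,\qquad |\mathsf{Fix}(f)|=2^k .
$$
*The graph $G$ is planar, with all in-degrees and out-degrees at most two. Every component is a copy or a negation of one other component, or the AND or the OR of two. Moreover, there are $k$ components on which the fixed points take all $2^k$ possible values.*

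Theorem 1 settles the question of Section I, already for $\nu=1$.

We build the network from a straight-line program acting on a list of bits $(w_1,\dots,w_r)$. We picture the list vertically and call $w_1$ its *top* entry.

**Definition 3.** A *boundary program* is a sequence of instructions of the following types:

- (I1) Replace $w_i$ by $w_i\wedge w_{i'}$ or by $w_i\vee w_{i'}$, where $|i-i'|=1$.
- (I2) Duplicate an entry, placing the two copies next to each other.
- (I3) Delete an entry.
- (I4) Replace the top entry $w_1$ by $\bar w_1$.

The list is renumbered after (I2) and (I3). Only the top entry may be negated, and there is no instruction that swaps entries.

**Proof of Theorem 1.** By Lemma 3, stated below, there is a boundary program $N_j$ that negates the $j$-th entry and preserves all the others. Let $P$ be the concatenation of $N_1,\dots,N_k$, applied to a list of length $k$. Then
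$$
P(z_1,\dots,z_k)=(\bar z_1,\dots,\bar z_k)\quad\text{for all } z\in\{0,1\}^k. \tag{1}
$$
Let $L$ be the number of instructions in $P$.

*1) The network.* For $0\le\ell\le L$, create a layer $V_\ell$ with one vertex for each entry of the list after $\ell$ instructions, in the same order.

For $\ell\ge1$, a vertex in $V_\ell$ computes its entry from $V_{\ell-1}$ as the $\ell$-th instruction prescribes. Entries that the instruction does not alter are copied. Both $V_0$ and $V_L$ have $k$ vertices, and the $i$-th vertex of $V_0$ computes the negation of the $i$-th vertex of $V_L$. We call the arcs from $V_L$ to $V_0$ the *closing arcs*.

Each local function depends on all of its listed inputs, so these inputs are exactly its in-neighbours in $G$. The negative arcs are the closing arcs and one arc for each instruction (I4). All in-degrees and out-degrees are at most two.

*2) Fixed points.* Assign any $z\in\{0,1\}^k$ to $V_0$. The fixed-point equations of $V_1,\dots,V_L$ then have a unique solution, obtained by running $P$. By (1), the value on $V_L$ is $\bar z$, so the equations of $V_0$ hold as well. Hence there are exactly $2^k$ fixed points, one for each $z$.

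Every cycle meets $V_0$, so $\tau\le k$. Lemma 1 now gives
$$
2^k\le 2^{\tau^+}\le2^{\tau}\le2^k ,
$$
and therefore $\tau^+=\tau=k$.

*3) Positive cycles.* Denote an arc between consecutive layers by the positions of its ends. The arcs are as follows.

- For (I1), they are $j\to j$ for all $j$, together with $i'\to i$.
- For duplication of $w_i$, they are $j\to j$ for $j\le i$, and $j\to j+1$ for $j\ge i$.
- For deletion of $w_i$, they are $j\to j$ for $j<i$, and $j\to j-1$ for $j>i$.
- For (I4) and for the closing arcs, they are $j\to j$.

In every case, any two arcs $p\to p'$ and $s\to s'$ between the same two layers satisfy
$$
p<s\ \Longrightarrow\ p'\le s'. \tag{2}
$$
Placing the layers on successive radial segments of an annulus therefore gives a planar drawing of $G$.

Every negative arc other than a closing arc leaves the top vertex of a layer. By Lemma 4, stated below, $G$ has no two disjoint positive cycles. Since $\tau^+=k\ge1$, we have $\nu^+=1$.

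*4) Size.* By Lemma 3,
$$
L+1=1+\sum_{j=1}^k\left(3\cdot12^{j-1}-2\right)\le\tfrac{3}{11}\,12^k ,
$$
and every layer has at most $2k-1$ vertices. Hence $n\le\frac{6k}{11}12^k\le16^k$, where we used $k(3/4)^k\le81/64$. ∎

**Remark 1.** The theorem extends to any alphabet $\{0,\dots,q-1\}$, where signs are defined by increasing a coordinate by one.

Start with a layer of $k$ symbols. In the next layer, replace each symbol $z$ by the $q-1$ adjacent bits indicating $z\ge1,\dots,z\ge q-1$. Negate all $k(q-1)$ bits by a boundary program. In a final layer, sum each block of $q-1$ bits to obtain $q-1-z$. The closing arcs apply $y\mapsto q-1-y$. A vertex expecting a bit reads an input $y$ as $\min(y,1)$.

Condition (2) holds, and the negative arcs are placed as before. This gives $q^k$ fixed points with $\tau=k$ and $\nu^+=1$.

### B. Existence of a special program

The difficulty in Theorem 1 is to negate an entry far from the top. Its information must travel to the top and back, through entries whose own values have to survive.

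In an interlinked cycle, one symbol passes another by being added to it and later cancelled. Used directly, an addition modulo 2 would put arcs of both signs in the interior of the annulus. The next lemma carries out a similar addition and cancellation with all negations at the boundary.

**Lemma 3.** *For every $j\ge1$, there is a boundary program $N_j$ such that, on every list of length at least $j$, it negates $w_j$ and restores every other entry to its initial value and position. It has $3\cdot12^{j-1}-2$ instructions, and at no time lengthens the list by more than $j-1$ entries.*

*Proof.* See Appendix A. ∎

The second lemma explains why the negations are confined to the boundary.

**Lemma 4.** *Let the vertices of a signed graph be partitioned into ordered layers $V_0,\dots,V_L$, with $L\ge1$. Suppose that:*

1. *every arc goes from a layer to the next one, where $V_0$ follows $V_L$;*
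2. *the arcs between any two consecutive layers satisfy (2);*
3. *all arcs from $V_L$ to $V_0$ are negative, and every other negative arc leaves the top vertex of its layer.*

*Then the graph has no two disjoint positive cycles.*

*Proof.* See Appendix B. ∎

## V. Fixed Points for All Graphs with Bounded $\nu^+(G)$

### A. Main results

The networks of Theorem 1 have size exponential in $k$. The next theorem shows that this is necessary.

**Theorem 2.** *For all $n,\nu\ge1$,*
$$
\Phi(n,\nu)\le2n^{t(\nu)} .
$$
*If $n\ge16\nu$, then also $\Phi(n,\nu)\ge\big(n/(16\nu)\big)^{\nu/4}$. In particular, for $n\ge16$,*
$$
(n/16)^{1/4}\le\Phi(n,1)\le2n^3 .
$$

Thus a network with $\nu^+=1$ and $2^k$ fixed points has at least $2^{(k-1)/3}$ components.

For the algorithmic result, we assume that one can test in polynomial time whether a local function is constant on a given subcube, and find its value if it is. This holds for functions given by truth tables, and for conjunctions and disjunctions of literals.

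**Theorem 3.** *Suppose that a Boolean network is given together with an integer $\nu\ge1$, with the promise that $\nu^+(G)\le\nu$.*

1. *All fixed points can be listed by at most $2n^{t(\nu)}$ runs of a polynomial-time procedure. In particular, existence of a fixed point has a certificate of $O(t(\nu)\log n)$ bits that can be checked in polynomial time.*
2. *Deciding whether a fixed point exists is W[P]-hard with parameter $\nu$, even when all in-degrees are at most two.*

Certificates of this length are the defining resource of W[P] [16]. The two parts therefore determine the parameterised complexity of the existence problem, under the promise.

Both theorems rest on applying Lemma 2 to a separate subgraph for each fixed point.

**Definition 4.** For a state $x$, let $G_x$ be the spanning subgraph of $G$ formed by the positive arcs $u\to v$ with $x_u=x_v$ and the negative arcs $u\to v$ with $x_u\ne x_v$.

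The following lemma is essentially the argument behind Lemma 1; see [4], [17]. We include a proof.

**Lemma 5.** *Let $x\in\mathsf{Fix}(f)$.*

1. *Every cycle of $G_x$ is positive.*
2. *If a state $y$ agrees with $x$ on all in-neighbours of $v$ in $G_x$, then $f_v(y)=x_v$.*
3. *If $S$ is a feedback vertex set of $G_x$, then $x$ is the only fixed point that agrees with $x$ on $S$.*

*Proof.* Along a cycle of $G_x$, the value of $x$ changes exactly at the negative arcs. It must change an even number of times, which proves part 1.

For part 2, move from $x$ to $y$ by flipping the differing coordinates one at a time. Initially $f_v$ equals $x_v$. Suppose that flipping coordinate $u$ from $x_u$ to $\bar x_u$ changes $f_v$ from $x_v$ to $\bar x_v$. This witnesses a positive arc $u\to v$ if $x_u=x_v$, and a negative arc $u\to v$ if $x_u\ne x_v$. In either case the arc lies in $G_x$. This contradicts the assumption that $y$ agrees with $x$ on the in-neighbours of $v$ in $G_x$.

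For part 3, let $y$ be a fixed point agreeing with $x$ on $S$. Take the remaining vertices in a topological order of $G_x-S$. When $v$ is reached, $y$ is known to agree with $x$ on all its in-neighbours in $G_x$. By part 2, $y_v=f_v(y)=x_v$. ∎

**Proof of Theorem 2.** Let $\nu^+(G)\le\nu$, and put $s=\min\{t(\nu),n\}$.

For each fixed point $x$, part 1 of Lemma 5 shows that $G_x$ has at most $\nu$ disjoint cycles. By Lemma 2, it has a feedback vertex set $S(x)$, which we enlarge to size exactly $s$. By part 3 of Lemma 5, the set $S(x)$ and the values of $x$ on it determine $x$. Hence
$$
|\mathsf{Fix}(f)|\le2^s\binom ns\le\frac{2^s}{s!}\,n^s\le2n^{t(\nu)}. \tag{3}
$$

For the lower bound, let $k=\lfloor\log_{16}(n/\nu)\rfloor\ge1$. Take $\nu$ disjoint copies of the network of Theorem 1, and add constant components to reach $n$ components. This network has $\nu^+=\nu$ and $2^{k\nu}$ fixed points. Since $16^k>n/(16\nu)$, the bound follows. ∎

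**Proof of Theorem 3.** See Appendix C. ∎

**Remark 2.** The set $S(x)$ has bounded size but depends on $x$. In the networks of Theorem 1, three suitable coordinates identify each fixed point, whereas any single set of coordinates identifying all of them has at least $k$ elements.

### B. Kernels of graphs with few disjoint even cycles

**Theorem 4.** *For every $k\ge1$, there is a planar directed graph with at most $3\cdot16^k$ vertices, no two disjoint even cycles, and exactly $2^k$ kernels. On the other hand, an $n$-vertex directed graph with at most $\nu$ disjoint even cycles has at most $2n^{t(\nu)}$ kernels, and they can be listed in time $n^{t(\nu)+O(1)}$.*

*Proof.* The second statement is Theorems 2 and 3 applied to the NOR network of Section II-C.

For the first, modify the graph $G$ of Theorem 1 as follows.

- If $v$ computes a copy or an AND, subdivide every arc entering $v$.
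- If $v$ computes an OR, add a vertex $v'$, redirect the arcs entering $v$ to $v'$, and add the arc $v'\to v$.
- If $v$ computes a negation, leave its incoming arc unchanged.

Call the resulting graph $D$, and let each of its vertices compute the NOR of its in-neighbours. Eliminating the new vertices from the fixed-point equations gives back the equations of $f$, by De Morgan's laws. Hence $D$ has exactly $2^k$ kernels. The modifications preserve the layered planar drawing and add at most two vertices for each original vertex.

Each positive arc of $G$ has become a path of length two, and each negative arc still has length one. So two disjoint even cycles in $D$ would give two disjoint positive cycles in $G$, which do not exist. ∎

## VI. Conclusion

We have shown that the number of fixed points of a Boolean network is not bounded by any function of the number of disjoint positive cycles. Positive cycles that meet pairwise can carry as many independent bits as the feedback bound allows, even in a planar network. The cost is exponential size, and we have shown that this cost is unavoidable: for bounded $\nu^+$, there are only polynomially many fixed points, and they can be found in polynomial time. The exact growth exponent of $\Phi(n,1)$, which lies between $1/4$ and $3$, remains open. So does the question of whether $\Phi(n,\nu)\le n^{O(\nu)}$.

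## Appendix A. Proof of Lemma 3: A Special Program

We use induction on $j$. The program $N_1$ is the single instruction (I4).

Let $j\ge2$, and suppose that $N_{j-1}$ has been constructed. We may then negate the entry in position $j-1$ whenever we wish, without affecting any other entry. We will borrow that entry and later restore it. Borrowing a register with arbitrary contents is familiar from the work of Ben-Or and Cleve [13].

### A. Adding one entry to the next

Let $a=w_{j-1}$ and $b=w_j$. We construct a program $X_j$ that acts on these two entries by
$$
(a,b)\longmapsto(1\oplus a,\ 1\oplus a\oplus b) \tag{4}
$$
and preserves the rest of the list.

First duplicate $w_j$. Denote the entries now in positions $j-1$, $j$, and $j+1$ by $A$, $B$, and $C$. Then carry out the steps in Table I from top to bottom. Within a step, the operations are performed from left to right. "Negate $A$" means a call to $N_{j-1}$.

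**Table I.** The program $X_j$, with the values held after each step.

| Step | Operations | $A$ | $B$ | $C$ |
|---|---|---|---|---|
| 0 | duplicate $w_j$ | $a$ | $b$ | $b$ |
| 1 | $B\leftarrow A\vee B$ | $a$ | $a\vee b$ | $b$ |
| 2 | negate $A$; $A\leftarrow A\wedge B$ | $\bar a\wedge b$ | $a\vee b$ | $b$ |
| 3 | negate $A$; $B\leftarrow A\wedge B$ | $a\vee\bar b$ | $a$ | $b$ |
| 4 | $C\leftarrow B\wedge C$ | $a\vee\bar b$ | $a$ | $a\wedge b$ |
| 5 | negate $A$; $A\leftarrow A\vee B$ | $a\vee b$ | $a$ | $a\wedge b$ |
| 6 | negate $A$; $B\leftarrow A\vee B$ | $\bar a\wedge\bar b$ | $a\vee\bar b$ | $a\wedge b$ |
| 7 | negate $A$; $A\leftarrow A\wedge B$ | $a$ | $a\vee\bar b$ | $a\wedge b$ |
| 8 | negate $A$; $B\leftarrow A\wedge B$ | $\bar a$ | $\bar a\wedge\bar b$ | $a\wedge b$ |
| 9 | $C\leftarrow B\vee C$; delete $B$ | $\bar a$ | deleted | $1\oplus a\oplus b$ |

Steps 1 and 4 are immediate. Steps 2, 3, 5, 6, 7, 8, and 9 use, in this order, the identities
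$$
\begin{aligned}
\bar a\wedge(a\vee b)&=\bar a\wedge b,\\
(a\vee\bar b)\wedge(a\vee b)&=a,\\
(\bar a\wedge b)\vee a&=a\vee b,\\
(\bar a\wedge\bar b)\vee a&=a\vee\bar b,\\
(a\vee b)\wedge(a\vee\bar b)&=a,\\
\bar a\wedge(a\vee\bar b)&=\bar a\wedge\bar b,\\
(\bar a\wedge\bar b)\vee(a\wedge b)&=1\oplus a\oplus b.
\end{aligned}
$$

Every AND and OR combines two adjacent entries and overwrites one of them, so it is an instruction of type (I1). Every negation acts on position $j-1$. Thus $X_j$ is a boundary program, and it satisfies (4). It consists of six calls to $N_{j-1}$ and eleven other instructions.

### B. Cancelling the added entry

Let $N_j$ consist of two consecutive runs of $X_j$. By (4), it maps
$$
(a,b)\longmapsto(1\oplus a,\ 1\oplus a\oplus b)\longmapsto\big(a,\ 1\oplus(1\oplus a)\oplus(1\oplus a\oplus b)\big)=(a,\bar b).
$$
So $N_j$ negates $w_j$ and restores all other entries.

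The lengths of the programs satisfy $|N_1|=1$ and $|N_j|=12|N_{j-1}|+22$, which gives $|N_j|=3\cdot12^{j-1}-2$. Finally, $X_j$ uses one extra entry of its own, and a call to $N_{j-1}$ uses at most $j-2$ more. Hence the list never grows by more than $j-1$ entries. ∎

## Appendix B. Proof of Lemma 4

Let $\Gamma$ and $\Gamma'$ be disjoint cycles. By condition 1, each of them meets every layer. Let $U_\ell$ be the set of vertices of $V_\ell$ lying on $\Gamma$ or $\Gamma'$.

Following the cycles for one step defines a bijection from $U_\ell$ to $U_{\ell+1}$, with indices taken modulo $L+1$. By (2), this bijection preserves the order of the vertices. Composing all $L+1$ bijections gives an order-preserving permutation of the finite set $U_0$, which must be the identity. So each cycle meets each layer exactly once.

Since the bijections preserve order, the same cycle, say $\Gamma'$, is the lower of the two in every layer. Then $\Gamma'$ contains no top vertex. By condition 3, its only negative arc is its unique arc from $V_L$ to $V_0$. Hence $\Gamma'$ is negative. ∎

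## Appendix C. Proof of Theorem 3

### A. Listing the fixed points

Let $s=\min\{t(\nu),n\}$. For each set $S$ of $s$ vertices and each assignment of bits to $S$, run the following procedure.

1. While some unassigned vertex $v$ has $f_v$ constant on the subcube defined by the current partial assignment, assign that constant to $v$.
2. If all vertices are assigned and the resulting state is a fixed point, output it.

Each run takes polynomial time and outputs only fixed points. By (3), there are at most $2n^{t(\nu)}$ runs.

We show that every fixed point $x$ is output. Consider the run that starts from the set $S(x)$ in the proof of Theorem 2, with the values of $x$ on that set. Every assigned value agrees with $x$. Indeed, as long as $x$ lies in the current subcube, a constant value of $f_v$ on the subcube equals $f_v(x)=x_v$.

Suppose that the run stops with some vertices unassigned. Let $v$ be the first of them in a topological order of $G_x-S(x)$. All in-neighbours of $v$ in $G_x$ have been assigned their values in $x$. By part 2 of Lemma 5, $f_v$ is constant on the current subcube, so the run could have continued. This is a contradiction, and the run outputs $x$.

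The set $S(x)$ and the values on it form the required certificate.

### B. Hardness

We reduce from weighted circuit satisfiability, which is W[P]-complete [16]. An instance consists of a Boolean circuit $Q$ with $m\ge2$ inputs and a parameter $\nu\ge1$. It asks whether $Q$ accepts an input with exactly $\nu$ ones.

Let $k=\lceil\log_2m\rceil$, and take $\nu$ disjoint copies of the network of Theorem 1. Each has at most $16^k=O(m^4)$ components and can be constructed in polynomial time. In the fixed points of their union, the $\nu$ layers $V_0$ take every possible tuple of $\nu$ strings of length $k$.

Add an acyclic circuit of polynomial size, made of AND, OR, and NOT gates of in-degree at most two, that reads these strings. Its output $o$ is 1 exactly when the strings encode $\nu$ distinct input positions of $Q$, and $Q$ accepts the input whose ones are in those positions. Finally, add a component $w$ with
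$$
f_w(x)=\bar x_w\wedge\bar x_o .
$$

The equation $x_w=f_w(x)$ has a solution if and only if $x_o=1$. So the network has a fixed point if and only if $Q$ accepts an input with exactly $\nu$ ones. The only new cycle is the negative loop at $w$. Hence $\nu^+=\nu$, and all in-degrees are at most two. ∎
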